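\documentclass[onecolumn,notitlepage,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{hyperref}

\newcommand{\KK}{\mathsf{K}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ke}{K_{\mathrm{eff}}}
\newcommand{\Id}{\mathsf{1}}
\newcommand{\dl}{\langle\!\langle}
\newcommand{\dr}{\rangle\!\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Nonperturbative Renormalization of Flow through Log-Normal Porous Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darcy's law with a log-normal conductivity is analyzed with an exact renormalization-group (RG) equation in momentum space. At one-loop order, the determinant of the effective conductivity tensor, in units of the mean conductivity, is $e^{-\sigma^2}$, where $\sigma^2$ is the variance of the log-conductivity. We derive a sum rule for the exact $\beta$-function and use it to prove that this determinant is less than $e^{-\sigma^2/4}$ for every covariance, every variance, and every dimension. The classical variational bounds that are independent of the covariance decay at best algebraically. We first treat isotropic media and then remove all assumptions of symmetry. The same sum rule gives explicit upper and lower bounds on the error of the one-loop result for broad spectra. Finally, we show that the constant $1/4$ cannot be raised to $1$: there are three-dimensional log-normal media whose effective conductivity is a scalar and exceeds the Landau--Lifshitz--Matheron value by a factor that is exponentially large in $\sigma^2$.
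\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

Forecasts of groundwater flow, oil recovery, and CO$_2$ storage require the conductivity of regions far larger than the samples on which it is measured \cite{sahimi93,renard97}. The same averaging problem arises for dielectric mixtures, heat conduction \cite{milton02}, and Brownian motion in a random potential \cite{dean07}. It has been approached through perturbation theory \cite{dagan93}, field theory \cite{king87}, homogenization \cite{jikov94,clozeau24}, and the renormalization group (RG) in real \cite{king89} and momentum \cite{dean94,deem94,hristopulos99} space.

\"Ozer, King, and Vvedensky \cite{ozer19} applied the Wilson RG to the path integral for Darcy's law with Gaussian conductivity fluctuations. The solution of their one-loop equations is the mean conductivity multiplied by the exponential of a negative multiple of the variance. They left open the accuracy of this expansion and its extension to the log-normal conductivities used in geology. The two questions are linked, since a Gaussian conductivity takes negative values and does not define a physical flow problem at finite variance.

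We therefore take $K=e^{Y}$, where $Y$ is a centered stationary Gaussian field of variance $\sigma^2$ in $d$ dimensions. The mean conductivity is $\Kb=e^{\sigma^2/2}$, and we measure the reduction of the effective tensor $\KK$ below this mean by
\begin{equation}
\Gamma=-\ln\det\bigl(\KK/\Kb\bigr).
\end{equation}
At one loop, eliminating modes with wave vector $k$ and variance $ds$ changes $\KK$ by $[\KK/2-(\KK k)(\KK k)^{T}/(k\cdot\KK k)]\,ds$. (This is the classical weak-disorder coefficient, which differs from that in Ref.~\cite{ozer19}.) Hence, for any covariance,
\begin{equation}
\Gamma_{\text{one loop}}=\sigma^2 .
\label{oneloop}
\end{equation}
When $\KK=\Ke\Id$, this is the Landau--Lifshitz--Matheron (LLM) formula $\Ke=\exp[(\frac12-\frac1d)\sigma^2]$ \cite{matheron67,dean08}. It is exact for $d=1$ and, by duality \cite{keller64,matheron67}, for $d=2$. For $d=3$ it is correct to order $\sigma^4$ \cite{dagan93}, but acquires covariance-dependent corrections at order $\sigma^6$ \cite{dewit95,abramovich95}.

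Much less has been proved at finite variance. The arithmetic-mean bound gives $\Gamma\ge0$. A trial field of the kind introduced by Beran \cite{beran65} gives $\Gamma\ge\ln(1+\sigma^2)$, and $\Ke\le\Kb/(1+\sigma^2/d)$ for isotropic media. Exponential decay is known for media built from a hierarchy of scales \cite{jikov99,benarous03}. The closest result is that of Armstrong, Bou-Rabee, and Kuusi \cite{abk26}, who treat self-similar sums of finite-range fields with cubic symmetry, not necessarily Gaussian. They prove that the effective diffusivity decays exponentially in the number of scales, at a rate that depends on the basic field, and that at weak disorder this rate is the one-loop value up to a higher-order error. To our knowledge, no exponential bound has been available that holds uniformly over covariances.

In this paper we obtain such a bound by working with the exact $\beta$-function. Define
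\begin{equation}
\Psi(s)=\frac s4+r-1-\frac34\ln r+\frac{r-1}{8r},\qquad r=\frac{1+\sqrt{1+8s}}{2}.
\label{Psi}
\end{equation}
This function agrees with $s$ to first order and exceeds both $s/4$ and $\ln(1+s)$ for all $s>0$. We prove the following.

(i) For every ergodic Gaussian field with a continuous covariance and $\sigma>0$, in every dimension,
\begin{equation}
\Gamma\ge\Psi(\sigma^2)>\tfrac14\sigma^2 .
\label{main}
\end{equation}
If the covariance is isotropic, or merely has cubic symmetry, then
\begin{equation}
\Ke\le\Kb\,e^{-\Psi(\sigma^2/d)} .
\label{mainiso}
\end{equation}

(ii) The one-loop result satisfies
\begin{equation}
-\nu\le\frac{\Gamma}{\sigma^2}-1\le(d-1)\nu ,
\label{broad}
\end{equation}
where $\nu$, defined in \eqref{nu}, measures how much variance lies near any one length scale. There is no restriction on the total variance or the anisotropy.

(iii) For $d=3$ there is a constant $\kappa>0$ and a sequence of log-normal media with $\sigma\to\infty$, whose effective tensors are scalars, such that
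\begin{equation}
\Ke\ge\exp\bigl[(\tfrac16+\kappa)\sigma^2\bigr].
\label{exceed}
\end{equation}

The paper is arranged as follows. Section~\ref{sec2} defines the effective conductivity and reduces the problem to finitely many Fourier modes. The exact $\beta$-function, the sum rule, and the resulting differential RG (DRG) inequality are derived in Sec.~\ref{sec3}. Results (i) and (ii) are obtained from these in Sec.~\ref{sec4}, and result (iii) in Sec.~\ref{sec5}. Section~\ref{sec6} discusses what remains open. The limiting arguments and a third-order calculation are given in the appendices.

\section{Effective Conductivity for Darcy's Law}
\label{sec2}

\subsection{Variational Formulation}

The head $u$ of a steady incompressible flow satisfies
\begin{equation}
\nabla\cdot(K\nabla u)=0 .
\label{darcy}
\end{equation}
With angular brackets denoting ensemble averages, we write
\begin{equation}
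\langle Y(x)Y(0)\rangle=\int e^{ik\cdot x}S(dk),
\end{equation}
where the spectrum $S$ is a symmetric measure of total mass $\sigma^2$. Our only assumption is that $S$ has no atoms, which is the condition for $Y$ to be ergodic.

It is useful to allow a local conductivity $Ae^Y$, where $A$ is a constant symmetric positive-definite matrix. The effective tensor is defined by the first of the variational principles \cite{jikov94}
\begin{align}
e\cdot\KK[A,Y]\,e&=\inf_\phi\bigl\langle e^{Y}(e+\nabla\phi)\cdot A(e+\nabla\phi)\bigr\rangle ,\label{primal}\\
e\cdot\KK[A,Y]^{-1}e&=\inf_\chi\bigl\langle e^{-Y}(e+\nabla\cdot\chi)\cdot A^{-1}(e+\nabla\cdot\chi)\bigr\rangle .\label{dual}
\end{align}
The scalar $\phi$ and the antisymmetric matrix $\chi$ are \emph{admissible}: they are stationary functionals of $Y$ that, together with their gradients, have a finite moment of some order greater than two. Appendix~\ref{appA} shows that \eqref{dual} follows from \eqref{primal} even though $e^Y$ is unbounded.

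We set $\Gamma[A,Y]=-\ln\det(A^{-1}\KK[A,Y]/\Kb)$, so that $\KK$ and $\Gamma$ in Sec.~\ref{sec1} refer to $A=\Id$. A linear change of coordinates gives
\begin{equation}
\KK[\Id,Y(A^{1/2}\cdot)]=A^{-1/2}\KK[A,Y]A^{-1/2},\qquad
\Gamma[\Id,Y(A^{1/2}\cdot)]=\Gamma[A,Y].
\label{coords}
\end{equation}

The classical bound quoted in Sec.~\ref{sec1} comes from the trial gradient with Fourier components $-\hat k(\hat k\cdot c)Y_k$, where $\hat k=k/|k|$. With $\Sigma=\int\hat k\hat k^TS(dk)$, its energy is $\Kb(|e-\Sigma c|^2+c\cdot\Sigma c)$. Minimizing over $c$ yields $\KK\le\Kb(\Id+\Sigma)^{-1}$.

\subsection{Fourier Modes}

Consider the field of period $L$,
\begin{equation}
Y_L(x)=\sum_k\sqrt{s_k}\,(\xi_k\cos k\cdot x+\eta_k\sin k\cdot x),
\label{modes}
\end{equation}
where $\xi_k,\eta_k$ are independent standard Gaussian variables. The sum is over finitely many nonzero $k\in(2\pi/L)\mathbb Z^d$, with one vector taken from each pair $\pm k$. We choose the variances so that $|s|\equiv\sum_ks_k=\sigma^2$ and the spectrum $S_L$ of $Y_L$ converges weakly to $S$. If $S$ has cubic symmetry, we average $S_L$ over the symmetries of the cube.

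Each realization of \eqref{modes} is a smooth periodic medium with an effective tensor $\KK_L$. For any variances $s=(s_k)$, define
\begin{equation}
\Gamma(A,s)=\tfrac d2|s|-\bigl\langle\ln\det(A^{-1}\KK_L)\bigr\rangle .
\end{equation}
We show in Appendix~\ref{appA} that $\Gamma(\Id,s)\to\Gamma$ as $L\to\infty$. It therefore suffices to bound $\Gamma(\Id,s)$, for which all ensemble averages are finite-dimensional integrals. Until the end of Sec.~\ref{sec4} we write $Y$ for $Y_L$ and $\int$ for the average over the cell.

\subsection{Projection Operators}

Fix a realization and let $A=\Id$. With the inner product $(f,g)=\int f^*\cdot g$, the periodic vector fields split into three orthogonal subspaces:
\begin{itemize}
\item the fields $K^{1/2}\nabla\phi$, with $\phi$ periodic;
\item the fields $K^{-1/2}j$, with $\nabla\cdot j=0$ and $\int j=0$;
\item the fields $K^{1/2}\nabla u$, where $u$ solves \eqref{darcy} and $\nabla u$ is periodic.
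\end{itemize}
We denote the orthogonal projections by $P$, $Q$, and $H$, respectively, and put $R=Q-P$. The third subspace has dimension $d$. Let $w_i=K^{1/2}\nabla u_i$, $i=1,\dots,d$, be a real orthonormal basis for it. No quantity below depends on the choice of this basis.

Let $D_h$ denote the derivative under $Y\to Y+th$ at $t=0$. The tensor $\KK_L$ is the Gram matrix of the fields $K^{1/2}\nabla u$ whose mean gradients are the coordinate vectors. As these minimize the energy,
\begin{equation}
D_h\ln\det\KK_L=\sum_i(w_i,hw_i)=\tr(Hh).
\label{first}
\end{equation}
The ranges of $P$ and $Q$ are multiplied by $e^{th/2}$ and $e^{-th/2}$, so
\begin{equation}
D_hP=\tfrac12\bigl[(1-P)hP+Ph(1-P)\bigr],\qquad
D_hQ=-\tfrac12\bigl[(1-Q)hQ+Qh(1-Q)\bigr].
\end{equation}
Since $H=1-P-Q$, we find $D_hH=\frac12(RhH+HhR)$. For any fixed field $B(x)$ of real symmetric matrices, this gives
\begin{equation}
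D_h\tr(HB)=\sum_i(Bw_i,Rhw_i).
\label{second}
\end{equation}
The right-hand sides of \eqref{first} and \eqref{second} are bounded uniformly over realizations. This justifies the differentiations under the average, and the Gaussian integrations by parts, in the next section.

\section{Coarse Graining}
\label{sec3}

We coarse grain by removing variance from the Fourier modes. There are three steps: (i) the rate of change of $\Gamma$ is written exactly in terms of $R$, (ii) a sum rule is derived for the matrix elements of $R$, and (iii) the sum rule is combined with trial fields to bound this rate.

\subsection{Integrating Over a Fourier Mode}

For random $d$-tuples of complex vector fields, define the real inner product
\begin{equation}
\dl f,g\dr=\Bigl\langle\sum_{i=1}^d\mathrm{Re}\,(f_i,g_i)\Bigr\rangle ,\qquad \|f\|^2=\dl f,f\dr .
\end{equation}
Let $W_k=(e^{ik\cdot x}w_i)_{i=1}^d$, so that $\|W_k\|^2=d$. The derivative of a Gaussian average with respect to $s_k$ is one half of the average of $D_{\cos k\cdot x}^2+D_{\sin k\cdot x}^2$. Equations \eqref{first} and \eqref{second} therefore give $\partial\langle\ln\det\KK_L\rangle/\partial s_k=\frac12\dl W_k,RW_k\dr$. Introducing
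\begin{equation}
\cP=\tfrac12(1-R)=P+\tfrac12H,\qquad \cQ=1-\cP=Q+\tfrac12H,
\end{equation}
we obtain the exact $\beta$-function
\begin{equation}
\beta_k\equiv\frac{\partial\Gamma}{\partial s_k}=\dl W_k,\cP W_k\dr ,\qquad
\beta_k'\equiv d-\beta_k=\dl W_k,\cQ W_k\dr .
\label{beta}
\end{equation}
Thus $0\le\beta_k\le d$ and $0\le\Gamma\le d|s|$. The one-loop approximation evaluates \eqref{beta} in a uniform medium, where $\beta_k=1$.

We also need the dependence on $A$. For a constant symmetric matrix $B$, the argument that gave \eqref{first} yields
\begin{equation}
\frac{d}{dt}\Gamma(e^{tB},s)\Big|_{t=0}=-\tr\bigl[(T-\Id)B\bigr],\qquad
T=\Bigl\langle\sum_i\int w_iw_i^T\Bigr\rangle .
\label{T}
\end{equation}
The tensor $T$, whose trace is $d$, describes how the dissipation is distributed over directions.

\subsection{Sum Rules}

Split $W_k=U_k+U_k'$ into the parts parallel and perpendicular to $k$, and define
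\begin{align}
\tau_k&=\|U_k\|^2=\hat k\cdot T\hat k, & O_k&=\dl U_k,\cP W_k\dr ,\nonumber\\
\tau_k'&=\|U_k'\|^2=d-\tau_k, & O_k'&=\dl U_k',\cQ W_k\dr .
\end{align}
We write $\nabla\nabla$ for the Hessian. Darcy's law reads $\nabla^2u+\nabla Y\cdot\nabla u=0$, and its derivative is $\nabla\cdot(K\nabla\partial_lu)=-K(\nabla\partial_lY)\cdot\nabla u$. Multiplying by the periodic function $\partial_lu$, summing over $l$, and integrating gives
\begin{equation}
\int K|\nabla\nabla u|^2=\int K\,\nabla u\cdot(\nabla\nabla Y)\nabla u .
\label{bochner}
\end{equation}
This is Bochner's identity in the weighted form of Bakry and \'Emery \cite{bakry85}. The flux $j=K\nabla u$ obeys the pointwise relation $K^{-1}|\nabla j|^2=K|\nabla\nabla u|^2+\nabla Y\cdot\nabla(K|\nabla u|^2)$, so
\begin{equation}
\int K^{-1}|\nabla j|^2=\int K\,\nabla u\cdot(\nabla\nabla Y-\Id\,\nabla^2Y)\nabla u .
\label{bochner2}
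\end{equation}

Let $X$ and $X'$ be the left-hand sides of \eqref{bochner} and \eqref{bochner2}, summed over $u=u_i$ and averaged over the ensemble. Then $X=\langle\tr(H\nabla\nabla Y)\rangle$, with $\nabla\nabla Y$ given by the series \eqref{modes} with a factor $-kk^T$ in each term. We integrate by parts in $\xi_k$ and $\eta_k$, using \eqref{second} with $B=kk^T\cos k\cdot x$ and $B=kk^T\sin k\cdot x$. The result is $X=-\sum_ks_kk^2\dl U_k,RW_k\dr$. In the same way, $X'=\sum_ks_kk^2\dl U'_k,RW_k\dr$. Substituting $R=1-2\cP=2\cQ-1$ gives the sum rules
\begin{equation}
X=\sum_ks_kk^2(2O_k-\tau_k),\qquad X'=\sum_ks_kk^2(2O_k'-\tau_k').
\label{sumrule}
\end{equation}
Because $X\ge0$, the overlap $O_k$ cannot be small on average, however strong the disorder. This is the origin of all the bounds below.

\subsection{Trial Fields}

The fields
\begin{equation}
\frac{K^{1/2}}{ik^2}\,\nabla\bigl(e^{ik\cdot x}\,k\cdot\nabla u_l\bigr),\qquad l=1,\dots,d,
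\end{equation}
lie in the range of $P$. They form the $d$-tuple $U_k+N_k$, where $N_k$ has components $-ie^{ik\cdot x}K^{1/2}(\nabla\nabla u_l)k/k^2$. After the factor $e^{ik\cdot x}$ is removed, $N_k$ is imaginary while $U_k$ and $W_k$ are real. Hence $N_k$ is orthogonal to both, and
\begin{equation}
\dl\cP W_k,U_k+N_k\dr=\dl W_k,U_k+N_k\dr=\tau_k .
\end{equation}
Moreover,
\begin{equation}
\|N_k\|^2=\frac{\hat k\cdot\mathsf X\hat k}{k^2}\le\frac{X}{k^2},\qquad
\mathsf X=\Bigl\langle\sum_l\int K(\nabla\nabla u_l)^2\Bigr\rangle ,
\label{N}
\end{equation}
where $\mathsf X$ is a nonnegative matrix with trace $X$.

Since $\cP^2\le\cP$, we have $\|\cP W_k\|^2\le\beta_k$. Expanding $\|\cP W_k-yU_k-zN_k\|^2\ge0$ then gives, for all real $y$ and $z$,
\begin{equation}
\beta_k\ge2yO_k+2z(\tau_k-O_k)-y^2\tau_k-z^2\|N_k\|^2 .
\label{trial}
\end{equation}
The choice $y=1$, $z=0$, combined with \eqref{sumrule}, and the optimal choice with $y=z$, give respectively
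\begin{equation}
X\le\sum_ks_kk^2\beta_k,\qquad \beta_k\ge\frac{\tau_k^2}{\tau_k+X/k^2}.
\label{pair}
\end{equation}

There is a parallel construction for the flux. The divergence of the periodic antisymmetric matrix $e^{ik\cdot x}(jk^T-kj^T)/(ik^2)$, multiplied by $K^{-1/2}$, lies in the range of $Q$. For $j=K\nabla u_l$ these fields form $U_k'+N_k'$, where $N_k'$ has components $-ie^{ik\cdot x}K^{-1/2}(k\cdot\nabla)j/k^2$ and $\|N_k'\|^2\le X'/k^2$. Repeating the argument with $\cQ$ shows that \eqref{pair} also holds for $\beta_k'$, $\tau_k'$, and $X'$.

\subsection{DRG Inequality}

Suppose $s\neq0$, let $M=\sum_ks_kk^2$, and write $[\,\cdot\,]_s$ for the average over modes with weights $s_kk^2/M$. Let $\vartheta$ be any upper bound for the eigenvalues of $\sum_ks_k\hat k\hat k^T$. The sum rule states that $2[O]_s=[\tau]_s+X/M$, and \eqref{N} gives $[\,\|N\|^2]_s\le\vartheta X/M$. The average of \eqref{trial} is therefore
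\begin{equation}
[\beta]_s\ge(y+z-y^2)\,[\tau]_s+(y-z-\vartheta z^2)\frac XM .
\end{equation}
We now choose $y$ and $z$ so that the unknown $X$ drops out. Let $r\ge1$ solve $r(r-1)=2\vartheta$, and take $z=1/r$ and $y=(r+1)/(2r)$. Then $y-z=\vartheta z^2$, and
\begin{equation}
[\beta]_s\ge\psi(\vartheta)\,[\tau]_s,\qquad \psi(\vartheta)=\frac{r^2+4r-1}{4r^2}.
\label{drg}
\end{equation}
The function $\psi$ decreases from $1$ to $1/4$, and differentiation of \eqref{Psi} shows that $\Psi'=\psi$. The identity
\begin{equation}
(1+\vartheta)\psi(\vartheta)-1=\frac{(r-1)^2(r^2+5r-2)}{8r^2}
\end{equation}
shows that $\Psi(s)>\ln(1+s)$ for $s>0$.

\section{RG Trajectories}
\label{sec4}

\subsection{Isotropic Media}

The weights in \eqref{drg} single out a Gaussian cutoff, $s_k(t)=s_ke^{-tk^2}$, which corresponds to smoothing $Y$ with the heat kernel. Along this trajectory,
\begin{equation}
\frac{d|s|}{dt}=-M,\qquad \frac{d\Gamma}{dt}=-M[\beta]_s .
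\end{equation}
Cubic symmetry is preserved by the cutoff. It forces $T=\Id$ and $\sum_ks_k\hat k\hat k^T=(|s|/d)\Id$. Thus $\tau_k=1$, we may take $\vartheta=|s|/d$, and
\begin{equation}
\frac{d\Gamma}{d|s|}\ge\psi\bigl(|s|/d\bigr).
\end{equation}
The trajectory ends at the uniform medium, where $|s|=\Gamma=0$. Integration gives $\Gamma\ge d\,\Psi(\sigma^2/d)$, which becomes \eqref{mainiso} as $L\to\infty$.

This improves on $\Kb/(1+\sigma^2/d)$ at every variance. For example, when $d=3$ and $\sigma^2=9$, we have $\Psi(3)=\frac{17}6-\frac34\ln3>2$. The bound on $\Ke/\Kb$ falls from $1/4$ to below $e^{-2}$, while the one-loop value is $e^{-3}$.

\subsection{Anisotropic Media}
\label{sec4b}

Without symmetry, $\tau_k$ could be small for the modes that carry the variance. However, \eqref{T} shows that $T=\Id$ wherever $\Gamma$ is stationary in $A$. We therefore examine the worst case over $A$, using a small penalty to ensure that it is attained, as in Ekeland's variational principle \cite{ekeland74}.

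Let $\cF(A,s')$ be either $\Gamma(A,s')$ or $d|s'|-\Gamma(A,s')$. Let $\Phi$ be a continuously differentiable increasing function with $\Phi(0)=0$. For $0<\varepsilon<1/2$, we minimize
\begin{equation}
\cF(A,s')-\Phi(|s'|)+\varepsilon\,\Omega(A),\qquad \Omega(A)=\ln\frac{\tr A\,\tr A^{-1}}{d^2}\ge0,
\label{penal}
\end{equation}
over $\det A=1$ and $0\le s_k'\le s_k$. Since $\cF\ge0$ and $\Omega$ has compact sublevel sets on $\det A=1$, there is a minimizer $(A_*,s^*)$. Comparison with $(\Id,0)$ gives
\begin{equation}
\Omega(A_*)\le\Phi(\sigma^2)/\varepsilon .
\label{compact}
\end{equation}

The change of coordinates \eqref{coords} replaces $A_*$ by $\Id$ and each $k$ by $A_*^{1/2}k$. Section~\ref{sec3} made no use of the shape of the cell, so its results apply in the new coordinates. Varying $A=A_*^{1/2}e^{tB}A_*^{1/2}$ with $\tr B=0$ and using \eqref{T} gives
\begin{equation}
T-\Id=\pm\varepsilon\Bigl(\frac{A_*}{\tr A_*}-\frac{A_*^{-1}}{\tr A_*^{-1}}\Bigr).
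\end{equation}
The matrix in parentheses is a difference of nonnegative matrices of norm at most one, so its norm is at most one. Any nonzero $s_k^*$ may be decreased without violating the constraints. At the minimizer, therefore,
\begin{equation}
|\tau_k-1|\le\varepsilon,\qquad
\frac{\partial\cF}{\partial s_k}\le\Phi'(|s^*|)\quad\text{whenever }s_k^*>0 .
\label{kkt}
\end{equation}
If these conditions force $s^*=0$, then the minimum of \eqref{penal} is nonnegative, and hence $\cF(\Id,s)\ge\Phi(\sigma^2)$.

Take $\cF=\Gamma$ and $\Phi=(1-2\varepsilon)\Psi$, and suppose that $s^*\ne0$. By \eqref{kkt}, $[\beta]_{s^*}\le(1-2\varepsilon)\psi(|s^*|)$. But \eqref{drg} with $\vartheta=|s^*|$ gives $[\beta]_{s^*}\ge(1-\varepsilon)\psi(|s^*|)$, a contradiction. Thus $\Gamma(\Id,s)\ge(1-2\varepsilon)\Psi(\sigma^2)$. Letting $\varepsilon\to0$ and $L\to\infty$ proves \eqref{main}.

\subsection{Broad Spectra}

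Define
\begin{equation}
\nu=\sup_{B}\int_{k\cdot Bk\le1}(k\cdot Bk)\,S(dk),
\label{nu}
\end{equation}
where $B$ runs over positive-definite matrices. Suppose, for example, that $S$ is bounded by $v\,d|k|/|k|$ times a probability measure on directions, so that each factor of $e$ in wavenumber carries a variance of at most $v$. Integrating along each ray gives $\nu\le v/2$, whatever the value of $\sigma^2$.

We treat together the cases $\cF=\Gamma$, for which we set $n=1$, and $\cF=d|s'|-\Gamma$, for which we set $n=d-1$. The second case is needed only for $d\ge2$. Let
\begin{equation}
c_\nu=\frac{2}{1+\sqrt{1+4\nu}},
\end{equation}
the positive root of $c_\nu(1+\nu c_\nu)=1$. Fix $0<c<nc_\nu$, choose $\varepsilon$ so small that
\begin{equation}
c<\frac{(n-\varepsilon)^2}{n-\varepsilon+c(\nu+\varepsilon)},
\label{choice}
\end{equation}
and use $\Phi(|s'|)=c|s'|$ in \eqref{penal}.

Suppose that $s^*\neq0$, and let $q$ be the longest wave vector with $s_q^*>0$, in the new coordinates. The bound \eqref{compact} is independent of $L$, and Appendix~\ref{appA} shows that it implies $M/q^2\le\nu+\varepsilon$ for large $L$. In the first case, \eqref{kkt} gives $\beta_k\le c$ for every mode present, so $X\le cM$ by \eqref{pair}. The second inequality in \eqref{pair} then gives
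\begin{equation}
c\ge\beta_q\ge\frac{\tau_q^2}{\tau_q+c(\nu+\varepsilon)},\qquad \tau_q\ge n-\varepsilon ,
\end{equation}
which contradicts \eqref{choice}. The second case is identical, with primed quantities. Hence $s^*=0$ and $\cF(\Id,s)\ge c\sigma^2$. Taking $L\to\infty$ and then $c\to nc_\nu$ yields
\begin{equation}
c_\nu\,\sigma^2\le\Gamma\le\bigl[d-(d-1)c_\nu\bigr]\sigma^2 .
\end{equation}
Since $c_\nu\ge1-\nu$, this proves \eqref{broad}. For self-similar fields with cubic symmetry, agreement with the one-loop value at weak disorder was established by a different method in Ref.~\cite{abk26}. The present estimate has explicit constants and requires neither self-similarity nor symmetry.

\section{Oblique Layers}
\label{sec5}

Since \eqref{oneloop} is exact for $d\le2$ and for broad spectra in the limit $\nu\to0$, one might expect $\Gamma\ge\sigma^2$ to hold in general. In this section we show that it fails for $d=3$.

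\subsection{Three Families of Layers}

Let $Y=Y_1(x_1)+Y_2(x_2)+Y_3(x_3)$. The $Y_i$ are independent copies of a one-dimensional Gaussian process of variance $\sigma^2/3>0$, whose spectrum is atomless and compactly supported. This is a classical separable medium \cite{milton02}, with $\KK=e^{\sigma^2/6}\Id$ and $\Gamma=\sigma^2$.

By \eqref{coords}, tilting the layers is equivalent to taking $A=\Id+B$, where $B$ has zero diagonal and small off-diagonal entries $b_{ij}$. Appendix~\ref{appB} shows that, at any fixed $\sigma$,
\begin{align}
\KK[\Id+B,Y]&=e^{\sigma^2/6}\bigl[\Id+\omega B+O(b^2)\bigr],\qquad \omega=e^{-\sigma^2/3},\label{tilt1}\\
\Gamma[\Id+B,Y]&=\sigma^2+4\Theta\,b_{12}b_{23}b_{13}+O(b^4),\qquad \Theta>0 .\label{tilt3}
\end{align}
Take $b_{ij}=-\epsilon$ for all $i\ne j$, with $\epsilon>0$ small, and let $Y^*(x)=Y(A^{1/2}x)$. This field has a variance $\sigma_*^2=\sigma^2$ and satisfies
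\begin{equation}
\gamma\equiv\sigma_*^2-\Gamma[\Id,Y^*]>0 .
\end{equation}

The law of $Y^*$ is invariant under permutations of the coordinates. The effective tensor of any such medium has one eigenvalue $K_\parallel$ along $\hat n=(1,1,1)/\sqrt3$ and a double eigenvalue $K_\perp$. By \eqref{coords} and \eqref{tilt1}, the tensor for $Y^*$ is $e^{\sigma_*^2/6}[\Id-(1-\omega)B+O(\epsilon^2)]$. The eigenvalues of $B$ are $-2\epsilon$ along $\hat n$ and $\epsilon$ across it, so
\begin{equation}
\eta_0\equiv\ln(K_\parallel/K_\perp)>0 .
\end{equation}

\subsection{Iteration Over Scales}

The gain $\gamma$ can be accumulated over many scales, provided that isotropy is restored at each step. We use two facts from Appendix~\ref{appA}. If $Y$ and $Z$ are independent and $Z$ has variance $\eta$, then
\begin{gather}
\lim_{\delta\to0}\KK[\Id,Y+Z(\delta\,\cdot)]=\KK\bigl[\KK[\Id,Y],Z\bigr],\label{reit}\\
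e^{-\eta/2}\,\KK[\Id,Y]\le\KK[\Id,Y+Z]\le e^{\eta/2}\,\KK[\Id,Y].\label{lip}
\end{gather}

We construct permutation-invariant fields $Y^{(m)}$ with scalar effective tensors, whose variances $\sigma_m^2$ and values $\Gamma_m$ satisfy
\begin{equation}
m\sigma_*^2\le\sigma_m^2\le m(\sigma_*^2+2\eta_0),\qquad \Gamma_m\le\sigma_m^2-\tfrac12m\gamma .
\label{induct}
\end{equation}
Start from $Y^{(0)}=0$. Given $Y^{(m)}$, add an independent copy of $Y^*(\delta x)$. By \eqref{reit}, we can fix $\delta$ so small that $\Gamma$ increases by at most $\sigma_*^2-\frac34\gamma$ and $\ln(K_\parallel/K_\perp)$ lies between $\eta_0/2$ and $3\eta_0/2$.

Next add $\sqrt\eta\,Z(\delta'\hat n\cdot x)$, where $Z$ is an independent ergodic one-dimensional Gaussian process of unit variance and $0\le\eta\le2\eta_0$. As $\delta'\to0$, Eq.~\eqref{reit} reduces to the harmonic mean across these layers and the arithmetic mean along them. Thus $K_\parallel$ is multiplied by $e^{-\eta/2}$ and $K_\perp$ by $e^{\eta/2}$, and $\Gamma$ increases by $\eta$. By \eqref{lip}, $\ln K_\parallel$ and $\ln K_\perp$ are Lipschitz in $\eta$, uniformly in $\delta'$, so the convergence is uniform in $\eta$.

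For small $\delta'$, therefore, $\ln(K_\parallel/K_\perp)$ changes sign on $[0,2\eta_0]$, while $\Gamma$ increases by at most $\eta+\gamma/4$. Choosing $\eta$ with $K_\parallel=K_\perp$ defines $Y^{(m+1)}$ and establishes \eqref{induct}. Finally,
\begin{equation}
\Ke=\exp\bigl(\tfrac12\sigma_m^2-\tfrac13\Gamma_m\bigr)\ge\exp\bigl(\tfrac16\sigma_m^2+\tfrac16m\gamma\bigr),
\end{equation}
which proves \eqref{exceed} with $\kappa=\gamma/[6(\sigma_*^2+2\eta_0)]$.

\section{Summary and Future Work}
\label{sec6}

We have replaced the one-loop DRG equation for Darcy's law by an inequality that holds at all strengths of the disorder. Let $c_d$ be the infimum of $\Gamma/\sigma^2$ over all ergodic log-normal media in $d$ dimensions. It is classical that $c_1=c_2=1$. Our results give
\begin{equation}
\tfrac14\le c_d<1\qquad(d\ge3),
\end{equation}
where the upper bound for $d>3$ follows by making $Y^*$ independent of the additional coordinates. The exponential reduction predicted by the RG is thus a property of every log-normal medium, although the one-loop rate is not always attained.

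Two consequences are immediate. First, $\KK/\Kb$ is the effective diffusivity of a Brownian particle in the potential $-Y$ \cite{dean07,dean08}, so an isotropic Gaussian potential reduces the diffusivity by at least the factor $e^{-\sigma^2/(4d)}$. Second, the upper bounds extend to non-Gaussian media $K=K_1e^Y$, where $K_1$ is any independent positive stationary field with finite mean. Trial fields that depend only on $Y$ show that the effective tensor is at most $\langle K_1\rangle\KK[\Id,Y]$.

Several questions remain. We have not determined $c_d$, and we do not claim that $1/4$ is optimal. The media of Sec.~\ref{sec5} have scalar effective conductivities but are not statistically isotropic, so whether the LLM formula is an upper bound for statistically isotropic media is not settled here. Finally, the sum rule relies on Gaussian integration by parts, and its analogues for other distributions and for multiphase flow remain to be found.

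\appendix

\section{Variational Principles and Limits}
\label{appA}

The statements below are standard for conductivities bounded above and below \cite{jikov94,bourgeat04}. We prove the log-normal versions used in the text.

\subsection{Smoothing}

Let $a$ be either $e^{Y(0)}$ or $e^{-Y(0)}$, and call $\langle a|f|^2\rangle^{1/2}$ the weighted norm of $f$. For $0<\rho<1$, let $\cM f(Y)$ be the average of $f(\rho Y+\sqrt{1-\rho^2}\,Y')$ over an independent copy $Y'$. This Mehler operator is symmetric, preserves means, and commutes with translations. It satisfies $\cM a^{\pm1}=\theta a^{\pm\rho}$, where $\theta=e^{(1-\rho^2)\sigma^2/2}$.

The Cauchy--Schwarz inequality gives both $|\cM f|^2\le\cM|f|^2$ and $|\cM f|^2\le\cM(a^{-1})\,\cM(a|f|^2)$. Applying these in turn,
\begin{equation}
\langle a|\cM^2f|^2\rangle\le\theta\langle a^\rho|\cM f|^2\rangle\le\theta^2\langle a|f|^2\rangle .
\end{equation}
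As $\rho\to1$, $\cM^2f\to f$ in the weighted norm for bounded $f$, and hence for every $f$ of finite weighted norm. Such an $f$ belongs to $L^q$ for all $q<2$, by H\"older's inequality. Nelson's theorem \cite{nelson73} states that $\cM$ is a contraction from $L^q$ to $L^p$ when $p-1\le(q-1)/\rho^2$. Thus $\cM^2f\in L^p$ for some $p>2$. Convergence in such an $L^p$ implies convergence in the weighted norm. We draw two conclusions.

(a) If $f$ and $\nabla f$ have finite weighted norms, they are the weighted limits of admissible potentials and their gradients.

(b) A divergence-free field $j$ with zero mean and finite weighted norm is a weighted limit of fields $\nabla\cdot\chi$ with $\chi$ admissible. Indeed, after smoothing we may assume $j\in L^p$ with $p>2$. If $G_t$ is the heat kernel, then
\begin{equation}
G_{t_1}*j-G_{t_2}*j=\nabla\cdot\chi,\qquad
\chi_{lm}=\int_{t_1}^{t_2}G_t*(\partial_lj_m-\partial_mj_l)\,dt .
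\end{equation}
The left-hand side tends to $j$ in $L^p$ as $t_1\to0$ and $t_2\to\infty$, by the ergodic theorem. Similarly, a curl-free field with zero mean and finite weighted norm is a limit of admissible gradients.

\subsection{Duality}

Let $v$ minimize \eqref{primal} in the weighted closure of the admissible gradients. The flux $j=e^YA(e+v)$ is divergence-free, has mean $\KK e$, and satisfies $\langle e^{-Y}j\cdot A^{-1}j\rangle=e\cdot\KK e$. By (b), the infimum in \eqref{dual} for the mean flux $\KK e$ is at most $e\cdot\KK e$. The reverse inequality follows from $\langle(e+\nabla\phi)\cdot(e'+\nabla\cdot\chi)\rangle=e\cdot e'$ and the Cauchy--Schwarz inequality. This proves \eqref{dual}.

\subsection{Periodic Approximation}

Call a potential \emph{polynomial} if it is the convolution of a smooth compactly supported kernel with a polynomial in finitely many translates of $Y$. Polynomials are dense in $L^p$ for $p<\infty$, so by mollification the infima in \eqref{primal} and \eqref{dual} may be restricted to polynomial potentials.

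When evaluated on $Y_L$, a polynomial potential is a periodic trial field. Its mean energy is an integral, against fixed kernels, of a continuous function of finitely many covariances. The covariance of $Y_L$ is bounded by $\sigma^2$ and converges pointwise, so the energy converges. Choosing nearly optimal potentials that are linear in $e$, we obtain
\begin{equation}
\langle\KK_L\rangle\le\KK+o(1),\qquad\langle\KK_L^{-1}\rangle\le\KK^{-1}+o(1).
\end{equation}
The concavity of $\ln\det$ gives $-\ln\det\langle\KK_L^{-1}\rangle\le\langle\ln\det\KK_L\rangle\le\ln\det\langle\KK_L\rangle$. Hence $\Gamma(\Id,s)\to\Gamma$.

We next verify the bound on $M/q^2$ used in Sec.~\ref{sec4}. That ratio is at most $\int_{k\cdot B_Lk\le1}(k\cdot B_Lk)\,S_L(dk)$, where $B_L=\lambda_LA_*$ for some $\lambda_L>0$. By \eqref{compact}, we may pass to a subsequence along which $A_*$ converges and $\lambda_L\to\lambda\in[0,\infty]$. If $\lambda=0$, the integral tends to zero because the $S_L$ are tight. If $\lambda=\infty$, it tends to zero because $S$ has no atom at the origin. Otherwise $B_L\to B$, and for any $\zeta>1$ the integral is eventually at most $\zeta\int_{k\cdot Bk\le\zeta}(k\cdot Bk)\,S_L(dk)$. By weak convergence, the upper limit of this expression is at most $\zeta^2\nu$. In all cases $\limsup M/q^2\le\nu$.

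\subsection{Separated Scales}

A trial potential that depends on $Y$ and $Z$ separately may be replaced by its conditional expectation given the total log-conductivity. By Jensen's inequality, this does not increase its energy. Using potentials that depend only on $Y$ in \eqref{primal} and \eqref{dual} gives the two sides of \eqref{lip}.

To prove \eqref{reit}, let $\phi_l$ be nearly optimal polynomial potentials for $Y$ in the coordinate directions $e_l$. Let $\phi_0$ be a nearly optimal polynomial potential for the medium $\KK[\Id,Y]e^Z$ in the direction $e$, and put $E=e+\nabla\phi_0$. The potential
\begin{equation}
\phi(x)=\delta^{-1}\phi_0(\delta x)+\sum_l\phi_l(x)E_l(\delta x)
\end{equation}
satisfies $e+\nabla\phi=\sum_l[e_l+\nabla\phi_l(x)]E_l(\delta x)+O(\delta)$ in every $L^p$. Averaging first over $Y$ and then over $Z$ shows that the upper limit of the effective tensor is at most the right-hand side of \eqref{reit}. The same construction with antisymmetric potentials in \eqref{dual} bounds the inverse tensor, which completes the proof.

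\section{Third-Order Expansion for Oblique Layers}
\label{appB}

\subsection{One-Dimensional Operators}

In this appendix $(\cdot,\cdot)$ is the ensemble inner product, so the Hilbert space is a tensor product of three copies of the space for $Y_1$. In one factor, let $f$ and $g$ be the unit vectors proportional to $e^{Y_1/2}$ and $e^{-Y_1/2}$. Then $(f,g)^2=\omega$. Let $\mathsf q$ be the closure of $e^{Y_1/2}\partial\,e^{-Y_1/2}$, defined initially on $e^{Y_1/2}$ times the admissible potentials, and put
\begin{equation}
\ell=\mathsf q^*\mathsf q,\qquad h=\mathsf q^*f,\qquad m(t)=(g,e^{-t\ell}g).
\end{equation}
By ergodicity, the kernel of $\ell$ is spanned by $f$. Thus $m(t)$ is the expectation of $e^{-\lambda t}$ for a random variable $\lambda\ge0$ that vanishes with probability $\omega<1$.

By statement (a) of Appendix~\ref{appA}, the unitary map $Y_1\to-Y_1$ takes $\mathsf q$ to $-\mathsf q^*$, including domains. It also exchanges $f$ and $g$. Therefore
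\begin{equation}
-m'(t)=(\mathsf qg,e^{-t\mathsf q\mathsf q^*}\mathsf qg)=(h,e^{-t\ell}h).
\label{mprime}
\end{equation}

Subscripts will label the three factors. At $B=0$, the optimal gradient in direction $e_1$ is proportional to $e^{-Y_1}e_1$, since this field is curl-free and its flux is divergence-free. The normalized solutions are thus $w_1=g_1f_2f_3\,e_1$ and its permutations. Sums of products of one-dimensional potentials approximate every admissible potential, so the projection onto the weighted gradients is
\begin{equation}
P=\int_0^\infty\mathbf q\,e^{-t(\ell_1+\ell_2+\ell_3)}\,\mathbf q^*\,dt,\qquad \mathbf q=(\mathsf q_1,\mathsf q_2,\mathsf q_3),
\end{equation}
where the integral converges strongly on the domain of $\mathbf q^*$.

Let $z_{ij}$ be $w_i$ with its direction $e_i$ replaced by $e_j$, so that $Bw_i=\sum_jb_{ij}z_{ij}$. Since $\mathbf q^*z_{12}=g_1h_2f_3$ and $\mathsf q_3f_3=0$,
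\begin{equation}
Pz_{12}=\int_0^\infty\bigl[(\mathsf q_1g_1^t)\,h_2^t\,f_3\,e_1+g_1^t\,(\mathsf q_2h_2^t)\,f_3\,e_2\bigr]dt ,
\label{Pz}
\end{equation}
where $g^t=e^{-t\ell}g$ and $h^t=e^{-t\ell}h$.

\subsection{Expansion of the Determinant}

Minimizing \eqref{primal} over the range of $P$ gives
\begin{equation}
e^{-\sigma^2/6}\KK_{ij}=\bigl(w_i,[1+B-BP(1+PBP)^{-1}PB]w_j\bigr).
\end{equation}
The Neumann series converges for $\|B\|<1$. This matrix is therefore $\Id+C_1-C_2+C_3+O(b^4)$, where $C_1$, $C_2$, and $C_3$ are the matrices of $B$, $BPB$, and $BPBPB$ between the $w_i$. Directly, $C_1=\omega B$, which proves \eqref{tilt1}. As $\tr C_1=0$,
\begin{equation}
\ln\det\bigl(e^{-\sigma^2/6}\KK\bigr)=-\tr\bigl(C_2+\tfrac12C_1^2\bigr)+\tr\bigl(C_3+C_1C_2+\tfrac13C_1^3\bigr)+O(b^4).
\label{expand}
\end{equation}
The law of $Y$ is invariant under each reflection $x_i\to-x_i$. The only monomials that can occur in \eqref{expand} through third order are thus $b_{ij}^2$ and $b_{12}b_{23}b_{13}$. They are to be compared with
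\begin{equation}
\ln\det(\Id+B)=-\sum_{i<j}b_{ij}^2+2b_{12}b_{23}b_{13}+O(b^4).
\label{detA}
\end{equation}

By \eqref{mprime}, $(z_{12},Pz_{12})=-\int_0^\infty mm'\,dt=\frac12(1-\omega^2)$. The coefficient of $b_{12}^2$ in \eqref{expand} is therefore $-(1-\omega^2)-\omega^2=-1$, and the second-order terms of \eqref{expand} and \eqref{detA} agree.

There are three contributions to the coefficient of $b_{12}b_{23}b_{13}$. The term $\frac13\tr C_1^3$ gives $2\omega^3$. Next, $(z_{13},Pz_{23})=-\omega\int_0^\infty m'\,dt=\omega(1-\omega)$, so $\tr C_1C_2$ gives $6\omega^2(1-\omega)$. Finally, $(w_1,BPBPBw_1)$ gives
\begin{equation}
2\bigl(Pz_{12},(e_2e_3^T+e_3e_2^T)Pz_{13}\bigr)=2\int_0^\infty\!\!\int_0^\infty m(t+t')\,m'(t)\,m'(t')\,dt\,dt' ,
\end{equation}
by \eqref{Pz} and \eqref{mprime}. Let $\lambda_1,\lambda_2,\lambda_3$ be independent copies of $\lambda$. The double integral is the expectation of
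\begin{equation}
I_1=\frac{\lambda_2\lambda_3}{(\lambda_1+\lambda_2)(\lambda_1+\lambda_3)},
\end{equation}
where $I_1=0$ if $\lambda_2\lambda_3=0$. The fields $w_2$ and $w_3$ contribute the cyclic permutations $I_2$ and $I_3$.

The sum $I_1+I_2+I_3$ vanishes if at least two of the $\lambda_i$ vanish, an event of probability $\omega^3+3\omega^2(1-\omega)$. In every other case it equals $1-2J$, where
\begin{equation}
J=\frac{\lambda_1\lambda_2\lambda_3}{(\lambda_1+\lambda_2)(\lambda_2+\lambda_3)(\lambda_1+\lambda_3)} .
\end{equation}
Set $J=0$ whenever some $\lambda_i$ vanishes, and let $\Theta$ be the expectation of $J$. Then $\Theta>0$, because $\omega<1$. The three contributions add up to $2-4\Theta$. Subtracting \eqref{detA} from \eqref{expand} leaves $-4\Theta\,b_{12}b_{23}b_{13}+O(b^4)$, which equals $\sigma^2-\Gamma[\Id+B,Y]$. This proves \eqref{tilt3}.

\begin{thebibliography}{99}
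\bibitem{sahimi93} M. Sahimi, Rev. Mod. Phys. \textbf{65}, 1393 (1993).
\bibitem{renard97} P. Renard and G. de Marsily, Adv. Water Resour. \textbf{20}, 253 (1997).
\bibitem{milton02} G. W. Milton, \emph{The Theory of Composites} (Cambridge University Press, 2002).
\bibitem{dean07} D. S. Dean, I. T. Drummond, and R. R. Horgan, J. Stat. Mech. P07013 (2007).
\bibitem{dagan93} G. Dagan, Transp. Porous Media \textbf{12}, 279 (1993).
\bibitem{king87} P. R. King, J. Phys. A \textbf{20}, 3935 (1987).
\bibitem{jikov94} V. V. Jikov, S. M. Kozlov, and O. A. Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals} (Springer, 1994).
\bibitem{clozeau24} N. Clozeau, A. Gloria, and S. Qi, ``Quantitative homogenization for log-normal coefficients,'' arXiv:2403.00168.
\bibitem{king89} P. R. King, Transp. Porous Media \textbf{4}, 37 (1989).
\bibitem{dean94} D. S. Dean, I. T. Drummond, and R. R. Horgan, J. Phys. A \textbf{27}, 5135 (1994).
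\bibitem{deem94} M. W. Deem and D. Chandler, J. Stat. Phys. \textbf{76}, 911 (1994).
\bibitem{hristopulos99} D. T. Hristopulos and G. Christakos, Stoch. Environ. Res. Risk Assess. \textbf{13}, 131 (1999).
\bibitem{ozer19} U. C. \"Ozer, P. R. King, and D. D. Vvedensky, ``Path integral renormalization of flow through random porous media,'' arXiv:1911.11218.
\bibitem{matheron67} G. Matheron, \emph{\'El\'ements pour une th\'eorie des milieux poreux} (Masson, 1967).
\bibitem{dean08} D. S. Dean and C. Touya, ``Self similar renormalization group applied to diffusion in non-Gaussian potentials,'' arXiv:0804.0487.
\bibitem{keller64} J. B. Keller, J. Math. Phys. \textbf{5}, 548 (1964).
\bibitem{dewit95} A. De Wit, Phys. Fluids \textbf{7}, 2553 (1995).
\bibitem{abramovich95} B. Abramovich and P. Indelman, J. Phys. A \textbf{28}, 693 (1995).
\bibitem{beran65} M. Beran, Nuovo Cimento \textbf{38}, 771 (1965).
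\bibitem{jikov99} V. V. Jikov and S. M. Kozlov, ``Multiscaled homogenization,'' in \emph{Homogenization}, edited by V. Berdichevsky, V. Jikov, and G. Papanicolaou (World Scientific, 1999).
\bibitem{benarous03} G. Ben Arous and H. Owhadi, Commun. Pure Appl. Math. \textbf{56}, 80 (2003).
\bibitem{abk26} S. Armstrong, A. Bou-Rabee, and T. Kuusi, ``Anomalous scaling limit of a Brownian particle in a log-correlated potential,'' arXiv:2610.12335.
\bibitem{bakry85} D. Bakry and M. \'Emery, in \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Mathematics Vol. 1123 (Springer, 1985), p. 177.
\bibitem{ekeland74} I. Ekeland, J. Math. Anal. Appl. \textbf{47}, 324 (1974).
\bibitem{bourgeat04} A. Bourgeat and A. Piatnitski, Ann. Inst. H. Poincar\'e Probab. Stat. \textbf{40}, 153 (2004).
\bibitem{nelson73} E. Nelson, J. Funct. Anal. \textbf{12}, 211 (1973).
\end{thebibliography}

\end{document}
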